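\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\dTV}{d_{TV}}
\DeclareMathOperator{\sgn}{sgn}

\title{The time of dense bootstrap percolation via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60C05}
\keywords{Bootstrap percolation, sharp threshold, linear algebra method}

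\begin{document}

\begin{abstract}
Bollob\'as, Holmgren, Smith and Uzzell found the sharp threshold for $d$-neighbour bootstrap percolation to fill the torus $\T_n^d$ by time $t$, for every $t=o(\log n/\log\log n)$. We give a short proof of their theorem. We attach to each site of $\Z^d$ a function on $\{-1,1\}^d$. A dimension count then gives the least number of uninfected sites that can keep the origin uninfected until time $t$, and the case of equality in this count removes the need for a stability theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Bootstrap percolation, which goes back to Chalupa, Leath and Reich~\cite{CLR}, models the spread of an infection through a graph $G$. Under the \emph{$r$-neighbour rule}, a set $A_0$ of vertices, or \emph{sites}, is infected at time $0$, and
\[
A_{t+1}=A_t\cup\{v : v \text{ has at least $r$ neighbours in } A_t\}.
\]
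The \emph{percolation time} $T$ is the first $t$ with $A_t=V(G)$, and is infinite if there is no such $t$. We fix $d\geq 2$ and study the $d$-neighbour rule on the torus $\T_n^d=(\Z/n\Z)^d$. Sites belong to $A_0$ independently with probability $p$, and we write $q=1-p$.

The question of whether $T$ is finite on grids and tori has a long history; see~\cite{AL,Hol,BBDM}. Bollob\'as, Holmgren, Smith and Uzzell~\cite{BHSU} determined the distribution of $T$ when $p$ is close to $1$. Their work is surveyed in~\cite{CR}, and was extended to the other thresholds $r$ by Bollob\'as, Smith and Uzzell~\cite{BSU}, whose argument for $r=d$ relies on the key lemma of~\cite{BHSU}. Balister, Bollob\'as and Smith~\cite{BBS} and Zhu~\cite{Zhu} have obtained less precise estimates of $T$ over much wider ranges of $p$.

Our aim is to give a simple proof of the main theorem of~\cite{BHSU}. To state it, put
\[
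\ell_r=\sum_{i=0}^r\binom di,\qquad m_t=\sum_{r=0}^t\ell_r,\qquad
N_t=\begin{cases}1,&t=0,\\ \binom{2d}{d+1},&t=1,\\ d^32^{d-1},&t\geq 2,\end{cases}
\]
and let $p_\alpha(t)=\inf\{p:\P_p(T\leq t)\geq\alpha\}$.

\begin{theorem}\label{th:main}
Let $t=o(\log n/\log\log n)$, let $(p_n)$ be any sequence of probabilities, and set $\lambda_n=N_tn^dq_n^{m_t}$. Then
\begin{equation}\label{eq:main}
\P_{p_n}(T\leq t)=e^{-\lambda_n}+o(1).
\end{equation}
In particular, for any $\omega(n)\to\infty$,
\begin{enumerate}
\item if $q_n\leq(n^{-d}/\omega(n))^{1/m_t}$, then $\P_{p_n}(T\leq t)\to1$;
\item if $q_n\geq(n^{-d}\omega(n))^{1/m_t}$, then $\P_{p_n}(T\leq t)\to0$.
\end{enumerate}
Furthermore, for each fixed $\alpha\in(0,1)$,
\[
p_\alpha(t)=1-(1+o(1))\biggl(\frac{\log(1/\alpha)}{N_tn^d}\biggr)^{1/m_t}.
\]
\end{theorem}

\begin{remark}
In~\cite{BHSU} the constant is written as $d^32^{d-1}$ throughout. The count that produces it is made there for $t\geq2$, and for $t\in\{0,1\}$ the constant has to be the one given above.
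\end{remark}

The concentration theorem of~\cite{BHSU} is a quick consequence.

\begin{theorem}\label{th:conc}
Let $t=o(\log n/\log\log n)$.
\begin{enumerate}
\item If $t\geq1$, $n^dq_n^{m_{t-1}}\to\infty$ and $n^dq_n^{m_t}\to0$, then $T=t$ with high probability.
\item If $n^dq_n^{m_t}$ stays between two positive constants, then $T\in\{t,t+1\}$ with high probability. If it tends to $c$, then $\P_{p_n}(T=t)=e^{-N_tc}+o(1)$.
\end{enumerate}
\end{theorem}

We keep the overall plan of~\cite{BHSU}, together with its notions of protected site, column and minimal layer. The plan calls for three facts about the sets of uninfected sites that keep the origin uninfected until time $t$: each has at least $m_t$ sites, exactly $N_t$ of them have $m_t$ sites, and only $(t+1)^{O(k)}$ have $m_t+k$ sites. In~\cite{BHSU} the first fact is proved by a double induction over sign constraints. The third is deduced from a stability theorem, whose long proof reconstructs a column from a wide band of minimal layers.

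Here a single dimension count, Lemma~\ref{le:key}, replaces both arguments. It gives the lower bound in each layer. When the bound is attained, it also shows that a layer can be recovered from the next one, and this is enough for the third fact. For the second fact we use the edge count of~\cite{BHSU}. Finally, we apply Poisson approximation to the extremal sets rather than to the uninfected sites, which makes the second moment estimate immediate.

Vectors in general position and polynomials have often been used to bound the size of percolating sets; see Kalai~\cite{Kalai}, Balogh, Bollob\'as, Morris and Riordan~\cite{BBMR}, and Hambardzumyan, Hatami and Qian~\cite{HHQ}. Our construction is modelled on Stanley's method~\cite{Stanley} of reducing a face ring modulo generic linear forms. The relevant complex is the boundary of the cross-polytope, whose $h$-vector $\binom d0,\dots,\binom dd$ has the $\ell_r$ as its partial sums. None of this theory is needed below, and we are not aware that it has been applied to the percolation time before.

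Section~\ref{se:stein} states the one result that we quote. Section~\ref{se:extremal} proves the three extremal facts, and Section~\ref{se:proofs} deduces Theorems~\ref{th:main} and~\ref{th:conc}. Section~\ref{se:mod} treats the modified rule, and Section~\ref{se:open} comments on the limits of the argument.

\section{The Stein-Chen method}\label{se:stein}

Write $\Po(\lambda)$ for the Poisson distribution with mean $\lambda$. For integer-valued random variables, let $\dTV(X,Y)=\sup_{S\subset\Z}\abs{\P(X\in S)-\P(Y\in S)}$. We use the following standard form of the Stein-Chen bound, taken from~\cite[Theorem~1]{AGG}.

\begin{theorem}\label{th:stein}
Let $(X_i)_{i\in I}$ be a finite family of indicator random variables with sum $Y$. Suppose that each $X_i$ is independent of $\{X_j:j\notin\Gamma_i\}$, where $i\in\Gamma_i\subset I$. Then
\[
\dTV\bigl(Y,\Po(\E Y)\bigr)\leq\sum_{i\in I}\sum_{j\in\Gamma_i}\E X_i\,\E X_j+\sum_{i\in I}\sum_{j\in\Gamma_i\setminus\{i\}}\E(X_iX_j).
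\]
\end{theorem}

\section{Extremal results}\label{se:extremal}

In this section we work in $\Z^d$ and fix $t\geq0$. Let $\norm{\cdot}$ be the $\ell_1$ norm, and let $B_r$ and $S_r$ be the ball and the sphere of radius $r$ about the origin. A neighbour $y$ of $x$ is an \emph{in-neighbour} if $\norm y<\norm x$, and an \emph{out-neighbour} otherwise. Thus $x$ has one in-neighbour for each of its non-zero coordinates.

The state of the origin at time $t$ depends only on the initial states in $B_t$. Given $U\subset B_t$, run the process with $A_0=\Z^d\setminus U$, and call $U$ \emph{protecting} if $0\notin A_t$. A site $x\in B_t$ is \emph{protected} if $x\notin A_{t-\norm x}$. The protected sites form a subset $P$ of $U$. We write $U_r=U\cap S_r$ for the $r$th \emph{layer} of $U$, and use the same notation for $P$ and for the sets $K$ defined below.

An uninfected site survives a step if and only if it has at least $d+1$ uninfected neighbours. This has two consequences.
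\begin{itemize}
\item[(A)] If $x\in P_r$ and $r<t$, then at least $d+1$ neighbours of $x$ are uninfected at time $t-r-1$. All of these lie in $U$, and the out-neighbours among them lie in $P_{r+1}$.
\item[(B)] If $0\in U$ and every site of $U\cap B_{t-1}$ has at least $d+1$ neighbours in $U$, then $U$ is protecting. Indeed, by induction on $s$, all of $U\cap B_{t-s}$ is uninfected at time $s$.
\end{itemize}

\subsection{Minimal configurations}\label{se:exact}

We want to read (A) as a statement about spanning sets. For this we need one function for each of the $2d$ unit vectors $\pm e_1,\dots,\pm e_d$.

\begin{lemma}\label{le:functions}
There are real functions $g_{\pm e_1},\dots,g_{\pm e_d}$ on $\{-1,1\}^d$ such that
\begin{enumerate}
\item $g_{e_i}(\sigma)\neq0$ if and only if $\sigma_i=1$, and $g_{-e_i}(\sigma)\neq0$ if and only if $\sigma_i=-1$;
\item any $d+1$ of them span the same space $L$, and $L$ contains the constant function $1$.
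\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_\sigma(z)=\prod_{j=1}^d(z+j\sigma_j)=\sum_{k=0}^dc_k(\sigma)z^k$, and put $g_{\pm e_i}(\sigma)=h_\sigma(\pm i)$. Then (i) is clear. Since Vandermonde matrices are invertible, any $d+1$ of the functions have the same span as $c_0,\dots,c_d$. Finally, $c_d=1$.
\end{proof}

To each $x\in\Z^d$ attach the function
\[
f_x=\prod_{i\,:\,x_i\neq0}\bigl(g_{\sgn(x_i)e_i}\bigr)^{\abs{x_i}},
\]
so that $f_0=1$. For every unit vector $u$ we have $g_ug_{-u}=0$, and therefore
\begin{equation}\label{eq:mult}
f_xg_u=\begin{cases}f_{x+u}&\text{if $x+u$ is an out-neighbour of $x$,}\\0&\text{if $x+u$ is an in-neighbour of $x$.}\end{cases}
\end{equation}
Call a layer $U_r$ \emph{minimal} if $\abs{U_r}=\ell_r$. The next lemma is the heart of the proof.

\begin{lemma}\label{le:key}
Let $U$ be protecting.
\begin{enumerate}
\item For $0\leq r\leq t$ we have $\abs{U_r}\geq\ell_r$. If $U_r$ is minimal, then $U_r=P_r$.
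\item Let $r<t$, and suppose that $U_{r+1}$ is minimal. Then each $x\in P_r$ has exactly $d+1$ neighbours in $U$, and these include all of its in-neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_r$ be the span of $\{f_x:x\in P_r\}$. If $x\in P_r$ and $r<t$, then (A) and~\eqref{eq:mult} give $d+1$ unit vectors $u$ with $f_xg_u\in V_{r+1}$. These $g_u$ span $L$, so $f_xL\subset V_{r+1}$. As $1\in V_0$, it follows by induction that $V_r$ contains every product of $r$ elements of $L$.

Since $1\in L$, the space $V_r$ therefore contains the $\ell_r$ functions $\prod_{i\in I}g_{e_i}$ with $I\subset[d]$ and $\abs I\leq r$. These are linearly independent. Indeed, given a non-trivial combination of them, take an inclusion-minimal $I$ with non-zero coefficient and evaluate at the point $\sigma$ with $\{i:\sigma_i=1\}=I$; exactly one term is non-zero. Hence
\[
\abs{U_r}\geq\abs{P_r}\geq\dim V_r\geq\ell_r.
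\]
This proves (i). It also shows that, when $U_r$ is minimal, the functions $f_y$ with $y\in U_r$ are linearly independent.

For (ii), let $x$ have $s$ in-neighbours. Choose $d+1$ unit vectors $u$, including the $s$ for which $x+u$ is an in-neighbour. The corresponding $g_u$ span $L$, and $s$ of them annihilate $f_x$, so $\dim f_xL\leq d+1-s$. By~\eqref{eq:mult}, the out-neighbours $y$ of $x$ in $U$ give functions $f_y\in f_xL$. These are independent because $U_{r+1}$ is minimal, so there are at most $d+1-s$ of them. But by (A), $x$ has at least $d+1$ neighbours in $U$. So it has exactly $d+1$, and all $s$ in-neighbours are among them.
\end{proof}

We turn to the extremal sets. Given $j\in[d]$ and signs $\varepsilon_i\in\{-1,1\}$ for $i\neq j$, the corresponding \emph{column} is
\[
K=\bigl\{x\in\Z^d:x_i\in\{0,\varepsilon_i\}\text{ for all }i\neq j\bigr\}.
\]
There are $d2^{d-1}$ columns, and each is determined by its layer $K_1$. A site of $K$ has exactly $d+1$ neighbours in $K$, including all of its in-neighbours, while a site outside $K$ has at most one. Also $\abs{K_r}=\ell_r$, since
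\[
\sum_{r\geq0}\abs{K_r}z^r=\frac{1+z}{1-z}\,(1+z)^{d-1}=\frac{(1+z)^d}{1-z}.
\]

\begin{theorem}\label{th:exact}
The least size of a protecting set is $m_t$, and exactly $N_t$ protecting sets have this size.
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{le:key}(i). For $t=0$ the only protecting set is $\{0\}$. For $t=1$ the smallest ones consist of the origin and any $d+1$ of its neighbours. So let $t\geq2$.

Let $K$ be a column and let $r\geq1$. Call $\pm(r+1)e_j$ the \emph{tips} of $K_{r+1}$. An \emph{extension} of $K\cap B_r$ is a set obtained from $K\cap B_{r+1}$ by deleting the tips and then adding, for each of the two signs, one of the $d$ sites
\begin{equation}\label{eq:ends}
\pm(r+1)e_j,\qquad \pm re_j-\varepsilon_ie_i\quad(i\neq j).
\end{equation}
These are precisely the neighbours of $\pm re_j$ that are missing after the deletion. By (B), every extension of $K\cap B_{t-1}$ is a protecting set, and it has size $m_t$. This gives $d2^{d-1}\cdot d^2=N_t$ distinct sets.

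Conversely, let $U$ be protecting with $\abs U=m_t$. Then all layers are minimal, so by Lemma~\ref{le:key} each site of $U\cap B_{t-1}$ has exactly $d+1$ neighbours in $U$, including all of its in-neighbours.

The $d+1$ unit vectors in $U_1$ include some number $a\geq1$ of opposite pairs. Exactly $\binom{d+1}2-a$ sites of $S_2$ have two neighbours in $U_1$, and none has more. Since $\ell_2=\binom{d+1}2+1$, counting the edges between $U_1$ and $U_2$ gives
\[
d(d+1)\leq\ell_2+\binom{d+1}2-a=d(d+1)+1-a.
\]
So $a=1$, which means that $U_1=K_1$ for some column $K$.

Now suppose that $1\leq r<t$ and $U\cap B_r=K\cap B_r$. Each site of $K_r$ has as many out-neighbours in $U$ as in $K$. Hence the sets $U_{r+1}\setminus K$ and $K_{r+1}\setminus U$, which have the same size, receive the same number of edges from $K_r$. Each site of the first set receives at most one edge. Each site of the second receives at least one, and at least two unless it is a tip. So $K_{r+1}\setminus U$ contains only tips.

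Thus $U_{r+1}$ consists of the sites of $K_{r+1}$ other than the tips, together with two more. Each of $\pm re_j$ needs one further neighbour in $U$, so $U\cap B_{r+1}$ is an extension of $K\cap B_r$. If $r+1<t$, then the in-neighbours of the two added sites lie in $U_r=K_r$. Of the sites in~\eqref{eq:ends}, only the tips have this property, so $U\cap B_{r+1}=K\cap B_{r+1}$. By induction, $U$ is an extension of $K\cap B_{t-1}$.
\end{proof}

We shall also need to know that a protecting set determines its centre.

\begin{lemma}\label{le:centre}
If $U$ is protecting and $U\subset z+B_t$, then $z=0$.
\end{lemma}

\begin{proof}
Choose $\sigma\in\{-1,1\}^d$ with $\sigma_iz_i\leq0$ for all $i$. By (A), we can walk from the origin through protected sites for $t$ steps, each of the form $\sigma_ie_i$. We arrive at a site $w\in U$ with $\norm{w-z}=t+\norm z$, so $z=0$.
\end{proof}

\subsection{Near-minimal configurations}\label{se:near}

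As in~\cite{BHSU}, we make no attempt to control the layers close to a non-minimal one. The point is that these layers determine all the others. Let $c_d=2^{d+3}$.

\begin{theorem}\label{th:near}
For every $k\geq1$, there are at most $\abs{B_t}^{c_dk}$ protecting sets of size $m_t+k$.
\end{theorem}

\begin{proof}
Let $U$ be such a set. Call $r\in\{0,\dots,t\}$ \emph{good} if $r\leq t-2$ and $U_r$, $U_{r+1}$ and $U_{r+2}$ are all minimal, and \emph{bad} otherwise. Writing $\partial X$ for the set of in-neighbours of sites of $X$, we claim that
\begin{equation}\label{eq:shadow}
U_r=\partial U_{r+1}\qquad\text{whenever $r$ is good.}
\end{equation}
Indeed, each site of $U_r=P_r$ has at most $d$ in-neighbours, so by (A) it has an out-neighbour in $U_{r+1}$. Conversely, $\partial U_{r+1}\subset U_r$ by Lemma~\ref{le:key}(ii), applied to the sites of $U_{r+1}=P_{r+1}$.

Let $W$ be the union of the layers $U_r$ with $r$ bad. No layer is empty, so $W$ tells us which $r$ are bad. Working inwards from the bad index $t$ and using~\eqref{eq:shadow}, we can therefore recover $U$ from $W$.

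At most $k$ layers are non-minimal, so at most $3k+2$ indices are bad. As $\ell_r\leq2^d$,
\[
1\leq\abs W\leq2^d(3k+2)+k\leq c_dk.
\]
Listing $W$ as a sequence of length $c_dk$, with repetitions allowed, gives the bound.
\end{proof}

\section{Proofs of main results}\label{se:proofs}

Let $F$ be the number of sites of $\T_n^d$ that are uninfected at time $t$, so that $T\leq t$ if and only if $F=0$. Recall that $\lambda_n=N_tn^dq_n^{m_t}$, and note that $1\leq N_t=O(1)$.

\begin{theorem}\label{th:poisson}
If $t=o(\log n/\log\log n)$ and $\lambda_n$ is bounded, then $\dTV(F,\Po(\lambda_n))\to0$.
\end{theorem}

\begin{proof}
Write $q=q_n$, $m=m_t$ and $b=\abs{B_{2t}}$. Since $q^m=O(n^{-d})$ and $m\leq2^d(t+1)$, we have $\log(1/q)/\log\log n\to\infty$. On the other hand, $\log b=O(\log\log n)$. Therefore
\begin{equation}\label{eq:small}
b^{c_d}q\to0.
\end{equation}
We take $n$ so large that balls of radius $3t$ in the torus are copies of $B_{3t}$.

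Let $\mathcal M$ be the family of protecting sets of size $m$. For $x\in\T_n^d$ and $M\in\mathcal M$, let $X_{x,M}$ be the indicator of the event that all of $x+M$ is initially uninfected. Let $Y$ be the sum of these indicators. By Theorem~\ref{th:exact}, $\E Y=\lambda_n$.

We first compare $F$ with $Y$. Let $U(x)=\{y\in B_t:x+y\notin A_0\}$, so that $x\notin A_t$ if and only if $U(x)$ is protecting. If $U(x)$ is not protecting, then it contains no member of $\mathcal M$, and $x$ contributes $0$ to both $F$ and $Y$. If $U(x)\in\mathcal M$, then $x$ contributes $1$ to both. So $F=Y$ unless some $U(x)$ is a protecting set of size greater than $m$. By Theorem~\ref{th:near} and~\eqref{eq:small},
\[
\P(F\neq Y)\leq n^dq^m\sum_{k\geq1}\bigl(b^{c_d}q\bigr)^k=o(1).
\]

Next we apply Theorem~\ref{th:stein} to $Y$. Let $\Gamma_{x,M}$ consist of the $N_tb$ pairs $(y,M')$ with $y$ within distance $2t$ of $x$. If such a pair differs from $(x,M)$, then $x+M\neq y+M'$ by Lemma~\ref{le:centre}. The union of the two sets then has at least $m+1$ sites, so $\E(X_{x,M}X_{y,M'})\leq q^{m+1}$. Hence
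\[
\dTV\bigl(Y,\Po(\lambda_n)\bigr)\leq N_tn^d\cdot N_tb\,\bigl(q^{2m}+q^{m+1}\bigr)\leq2\lambda_nN_tbq=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
To prove~\eqref{eq:main}, we may pass to a subsequence along which $\lambda_n$ is bounded or tends to infinity. In the first case, apply Theorem~\ref{th:poisson}. In the second, fix $C>0$ and decrease $q_n$ until $\lambda_n=C$. This can only increase $\P(T\leq t)$, so the original probabilities have upper limit at most $e^{-C}$. Since $C$ is arbitrary, they tend to $0$, and~\eqref{eq:main} follows. Parts (i) and (ii) are the cases $\lambda_n\to0$ and $\lambda_n\to\infty$.

Now fix $\delta\in(0,1)$, and define $q_\pm$ by $N_tn^dq_\pm^{m_t}=(1\pm\delta)\log(1/\alpha)$. By~\eqref{eq:main}, the corresponding probabilities that $T\leq t$ tend to $\alpha^{1\pm\delta}$. So by monotonicity, $q_-\leq1-p_\alpha(t)\leq q_+$ for large $n$. As $\delta$ is arbitrary and $m_t\geq1$, this gives the formula for $p_\alpha(t)$.
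\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conc}]
For (i), apply~\eqref{eq:main} at times $t-1$ and $t$. In (ii) we have $q_n\to0$ by~\eqref{eq:small}. Since $m_t$ is strictly increasing in $t$, it follows that $n^dq_n^{m_{t+1}}\to0$, and that $n^dq_n^{m_{t-1}}\to\infty$ when $t\geq1$. Now apply~\eqref{eq:main} at times $t$ and $t+1$, and also at time $t-1$ when $t\geq1$.
\end{proof}

\section{The modified $d$-neighbour model}\label{se:mod}

Under the \emph{modified} rule, a site $x$ becomes infected once, for every $i\in[d]$, at least one of $x\pm e_i$ is infected. This easier case was also settled in~\cite{BHSU}. It needs no linear algebra, and we include it for completeness.

\begin{theorem}
Theorems~\ref{th:main} and~\ref{th:conc} hold for the modified rule, with $m_t=2t+1$, $N_0=1$, and $N_t=d$ for $t\geq1$.
\end{theorem}

\begin{proof}
An uninfected site $x$ now survives a step if and only if both of $x\pm e_i$ are uninfected for some $i$. So the walks in the proof of Lemma~\ref{le:centre} still exist, and that lemma still holds. The walks also show that, for a protecting set $U$, each $P_r$ meets all $2^d$ closed orthants.

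A non-zero site lies in at most half of these orthants, and in exactly half only if it is on an axis. Hence $\abs{U_r}\geq2$ for $1\leq r\leq t$, with equality only if $U_r=P_r=\{re_j,-re_j\}$ for some $j$. Call such layers minimal, along with $U_0$.

Every protected site in $B_{t-1}$ has a protected out-neighbour, so $U_r=\partial U_{r+1}$ whenever both layers are minimal. It follows that the smallest protecting sets are the segments $\{se_j:\abs s\leq t\}$, and that the proof of Theorem~\ref{th:near} goes through. Section~\ref{se:proofs} now applies without change.
\end{proof}

\section{Possible generalizations}\label{se:open}

\emph{Range of $t$.} Beyond ensuring that balls embed in the torus, the hypothesis on $t$ is used only to obtain~\eqref{eq:small}. It is conjectured in~\cite{BHSU} that $t=o(\log n)$ is enough. Our argument does not prove this, since Theorem~\ref{th:near} allows a power of $t$ for each additional site.

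\emph{Other thresholds.} For $r<d$ the layers of an extremal set have unbounded size~\cite{BSU}, whereas the proof of Theorem~\ref{th:near} uses the bound $2^d$. It would be interesting to know whether the stability theorem of~\cite{BSU} can also be replaced by a dimension count.

\end{document}
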